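\documentclass[rmp,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\head}[1]{\medskip\noindent{\it #1:--}\ }

\begin{document}

\title{Strong converses and coding theorems for quantum channels with finite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Above the capacity of a memoryless quantum channel, the fidelity of every code
decays exponentially with the number of channel uses. We determine the rate at
which this decay sets in for an arbitrary channel with finite-dimensional
memory. The result holds for every initial memory state, for classical, private
and quantum communication, and with no restriction on the codes. The threshold
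is a regularized capacity, maximized over the sequences of irreducible sectors
that the memory can visit. For forgetful channels it equals the ordinary
capacity, so all of them obey an exponential strong converse. We also give
entropic formulas for the three capacities of every finite-memory channel whose
initial memory state is unknown. Finally, an example based on superactivation
shows that without forgetfulness the usual coherent information bound need not
be a strong converse bound.
\end{abstract}

\maketitle

\section{Introduction}

Shannon's coding theorem identifies the rate above which a noisy line cannot be
used with vanishing error. It leaves open whether a sender (Alice) and a receiver
(Bob) could go faster by accepting a finite error. For memoryless classical
channels they cannot. Above capacity the probability of correct decoding tends to
zero (Wolfowitz, 1957), and it does so exponentially (Arimoto, 1973). Statements
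of this kind are called {\it strong converses}.

In the quantum setting Alice may entangle her inputs across channel uses, and the
corresponding problem remained open until recently. Kondra {\it et al.} (2026)
solved it for the quantum capacity of degradable and antidegradable channels.
Cheng and Tomamichel (2026) and Beigi and Tomamichel (2026) then proved
exponential strong converses for the classical and quantum capacities of all
finite-dimensional {\it memoryless} channels. The latter work also covers the
private capacity. Further developments are due to Cheng, Hirche, and Tomamichel
(2026) and Schmitt (2026).

Less is known when the noise is correlated. The subject is reviewed by Caruso,
Giovannetti, Lupo, and Mancini (2014), who derive entropic upper bounds on the
capacities and single out the scarcity of coding theorems as the main obstacle in
the field. These bounds are weak converses. They are attained by {\it forgetful}
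channels (Kretschmann and Werner, 2005). Other formulas cover mixtures of
memoryless channels and Markovian noise (Datta and Dorlas, 2007, 2009;
Bjelakovi\'c, Boche, and N\"otzel, 2009). Information-spectrum formulas apply to
arbitrary sequences of channels, but must then be evaluated for each model
(Hayashi and Nagaoka, 2003; Buscemi and Datta, 2010; Takimoto and Ogawa, 2026).
The strong converse can fail in the presence of long-term or periodic memory
(Datta and Dorlas, 2009; Dorlas and Morgan, 2011). It has been proved for
product-state codes under ergodic Markovian noise (Dorlas and Morgan, 2016), and
for classical communication over a bosonic chain model with an input cutoff
(Adesso, Lami, and Giovannetti, 2026). To our knowledge it has been open for
general forgetful channels, for each of the three capacities.

Here we treat all channels with finite-dimensional carriers and memory. We find
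the exact rate above which the fidelity must decay exponentially (Theorem~1). We
find the capacities when the initial memory state is unknown (Theorem~2), which
extends the theorem of Gallager (1968) on classical finite-state channels. For
forgetful channels the two rates coincide (Theorem~3).

The memoryless strong converses do not apply directly. If a line is cut into
blocks, the memory leaving one block enters the next. It thus acts as a quantum
feedback link, and feedback can increase capacities. Removing the links by
postselection costs a constant factor in fidelity per block, which the memoryless
exponent need not compensate. Our main technical step shows that every input has
a length scale at which the links can be cut with little change in the entropies,
whether or not the channel is forgetful.

Section~\ref{sec:def} introduces the model. Section~\ref{sec:cap} defines the
communication tasks and states the theorems, and Sec.~\ref{sec:ex} applies them
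to examples. A summary is given in Sec.~\ref{sec:so}. The proofs occupy
Appendixes~\ref{app:tools}--\ref{app:cod}.

\section{Finite-memory channels: basic definitions and properties}\label{sec:def}

All spaces are finite dimensional, logarithms are binary, $S$ is the von Neumann
entropy, and the fidelity is $\|\sqrt\rho\sqrt\sigma\|_1^2$. For linear maps,
$\cN\le\cN'$ means that $\cN'-\cN$ is completely positive (CP). This order is
preserved by composition and tensor product with CP maps. We often use the fact
that, for $O\ge0$ and $D=\dim M$,
\begin{equation}\label{dom}
O_{MZ}\le D\,\openone_M\otimes\Tr_M O_{MZ}.
\end{equation}

\subsection{Concatenated channels and block channels}

A finite-memory channel is generated by a quantum channel $\Phi:MA\to BM$ (Bowen
and Mancini, 2004). Here $A$ is Alice's input, $B$ is Bob's output, and $M$ is a
memory of dimension $D$. Fix a Stinespring isometry $V:MA\to YM$, where $Y=BE$
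and the environment $E$ belongs to a third party (Eve). Put $d=\dim Y\ge2$.
Passing the memory along $n$ uses gives a channel $\Phi_n$ with dilation
$V_n:MA^n\to Y^nM$. We define
\begin{equation}
\cN_n:=\Tr_M\circ\Phi_n,\qquad
\Phi^{(n)}_\omega(\rho):=\cN_n(\omega\otimes\rho).
\end{equation}
The map $\Phi^{(n)}_\omega$ describes the line with initial memory state
$\omega$. Its environment consists of $E^n$, the final memory, and a purification
of $\omega$. We call $\cN_n:MA^n\to B^n$ the {\it block channel}; its sender also
supplies the initial memory.

The generator is {\it forgetful} (Kretschmann and Werner, 2005) if
\begin{equation}\label{forget}
\epsilon_g:=\min_\Theta\tfrac12
\big\|\Tr_{B^g}\circ\Phi_g-\Theta\circ\Tr_M\big\|_\diamond
\longrightarrow0\qquad(g\to\infty),
\end{equation}
where $\Theta$ ranges over channels from $A^g$ to $M$.

\subsection{Irreducible sectors and paths}\label{sec:paths}

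Choose orthonormal bases of $Y$ and $A$. The operators
$V_{ya}:=\bra yV\ket a$ act on $M$. Let $\cA$ be the unital algebra they
generate, which need not be closed under adjoints. We call $\Phi$
{\it irreducible} if $\cA$ has no nontrivial invariant subspace.

In general $\cA$ can be put in block triangular form, as is done for matrix
product states (P\'erez-Garc\'ia {\it et al.}, 2007). Take a maximal chain of
invariant subspaces $0=M_0\subset M_1\subset\cdots\subset M$. Compression to each
$M_j\ominus M_{j-1}$ is an irreducible representation of $\cA$. Keep one of these
from each equivalence class, and denote it by $\pi_\alpha$ and its space by
$H_\alpha\subset M$. We call the labels $\alpha$ {\it sectors}.

The common kernel $\cJ$ of the $\pi_\alpha$ is an ideal of strictly block
triangular operators, so $\cJ^D=0$. By the theorems of Burnside and Wedderburn
(Pierce, 1982), $\cA/\cJ\simeq\bigoplus_\alpha\mathrm{End}(H_\alpha)$, and this
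quotient lifts to a subalgebra of $\cA$. Explicitly, there are
$e^\alpha_{qp}\in\cA$ with
\begin{equation}\label{units}
\pi_\beta(e^\alpha_{qp})=\delta_{\alpha\beta}\ket q\bra p,\qquad
e^\alpha_{qp}e^\beta_{q'p'}=\delta_{\alpha\beta}\delta_{pq'}e^\alpha_{qp'},
\qquad \sum_\alpha e^\alpha=\openone,
\end{equation}
where $e^\alpha:=\sum_pe^\alpha_{pp}$. A sequence of sectors
$\gamma=(\alpha_1,\dots,\alpha_k)$, with $k\ge1$ and repetitions allowed, is a
{\it path from} $\omega$ if
\begin{equation}\label{path}
e^{\alpha_k}\cJ e^{\alpha_{k-1}}\cdots\cJ e^{\alpha_1}\cA\,\omega\neq\{0\}.
\end{equation}
Paths exist and have length at most $D$. They record the orders in which the
memory can visit the sectors.

To each path we attach a new generator $\Phi^\gamma$. Its memory is the
orthogonal sum of the distinct spaces $H_\alpha$ with $\alpha$ in $\gamma$ and
one extra state $\ket\perp$. Let
$V^\alpha:=\sum_{y,a}\ket y\bra a\otimes\pi_\alpha(V_{ya})$. This is a
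compression of $V$, hence a contraction. The channel $\Phi^\gamma$ first measures
which summand the memory occupies. In $H_\alpha$ it applies a two-outcome
instrument whose successful branch is
$\rho\mapsto\Tr_E[V^\alpha\rho V^{\alpha\dagger}]$. On failure, or if the memory
was $\ket\perp$, it hands Bob the maximally mixed state and leaves the memory in
$\ket\perp$. Its block channels are denoted by $\cN^\gamma_n$.

\section{Capacities of finite-memory channels}\label{sec:cap}

\subsection{Operational definitions}

The symbol $\cC$ stands for the classical capacity $C$, the private capacity
$C_p$, or the quantum capacity $Q$. Consider any channel $\cN$, and write $B$ and
$E$ for its whole output and environment. Alice keeps a system $R=XX'A'$. A pure
state is {\it admissible} if it has the form
$\sum_x\sqrt{p_x}\ket{xx}_{XX'}\ket{\psi_x}$. A code of size $K$ consists of an
admissible input and a decoder, and its fidelity $F$ is defined as follows.

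\head{Classical communication} The label $x$ is uniform over $K$ values, and Bob
measures a POVM $\{\Lambda_x\}$. Then $F$ is the probability that he finds $x$.

\head{Private communication} The code has the same form. Now $F$ is the fidelity
between the joint state of $X$, Bob's guess and $E$, and the ideal state
$K^{-1}\sum_x\ket{xx}\bra{xx}\otimes\sigma_E$, maximized over $\sigma_E$.

\head{Quantum communication} Here $X$ is trivial and $\dim A'=K$. Bob decodes
into a system $\hat A$, and $F$ is the fidelity with the maximally entangled
state $\ket\beta_{A'\hat A}$.

\medskip
Mixed encodings are covered, by purification into $A'$ in the first two cases and
by linearity in the third. Let $\ket\Psi$ be the output on $RBE$. In all three
cases $F=\|T\Psi\|^2$ for a contraction $T$ acting on $RB$, namely
\begin{equation}\label{tests}
T=\sum_x\ket{xx}\bra{xx}\otimes\Lambda_x^{1/2},\qquad
T=\frac1{\sqrt K}\sum_x\bra{xx}\otimes U_x\Lambda_x^{1/2},\qquad
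T=\bra\beta\,W,
\end{equation}
respectively. In the third case $W:B\to\hat AB'$ dilates the decoder. In the
second one maximizes over isometries $U_x$ from $A'B$ into a common space; this
is the privacy test of Wilde, Tomamichel, and Berta (2017). To verify it, note
that $\sqrt F=\max_\sigma K^{-1}\sum_x\|\sqrt{\rho_x}\sqrt\sigma\|_1$, where
$\rho_x$ is the marginal of $\Lambda_x^{1/2}\psi_x$ on $E$. By Uhlmann's theorem
this equals $\max_{\{U_x\}}\|K^{-1}\sum_xU_x\Lambda_x^{1/2}\psi_x\|$.

Let $F(\cN,b)$ be the supremum of $F$ over codes with $\log K\ge b$. Pre- and
post-processing of $\cN$ cannot increase it. For fixed input and $T$, the
quantity $\|T\Psi\|^2$ is linear in $\cN$ and monotone in the CP order. Hence,
for channels $\cN_{(i)}$ and numbers $c_i\ge0$,
\begin{equation}\label{mono}
\cN\le\sum_ic_i\cN_{(i)}\quad\Longrightarrow\quad
F(\cN,b)\le\sum_ic_iF(\cN_{(i)},b).
\end{equation}
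For a memory channel we set $F_n(r):=F(\Phi^{(n)}_\omega,nr)$. Its capacity is
the supremum of the rates $r$ for which $F_n(r)\to1$.

\subsection{Entropic quantities}

For an admissible state on $RBE$ define, for $\cC=C,C_p,Q$ respectively,
\begin{equation}\label{f}
f=I(X:B),\qquad f=I(X:B)-I(X:E),\qquad f=S(B)-S(E).
\end{equation}
Let $f(\cN)$ be the supremum of $f$ over the outputs of $\cN$. The memoryless
coding theorems (Lloyd, 1997; Schumacher and Westmoreland, 1997; Holevo, 1998;
Cai, Winter, and Yeung, 2004; Devetak, 2005) state that
\begin{equation}\label{memless}
\cC(\cN)=\lim_{k\to\infty}\frac{f(\cN^{\otimes k})}k
=\sup_k\frac{f(\cN^{\otimes k})}k.
\end{equation}
For $C$ and $Q$, the upper bounds of Caruso {\it et al.} (2014) are the
regularizations of $f(\Phi^{(n)}_\omega)$. We need two other regularized
quantities. The first is the {\it upper capacity}
\begin{equation}\label{upper}
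\cC^+(\Phi):=\lim_{\ell\to\infty}\frac{\cC(\cN_\ell)}\ell,
\end{equation}
in which the block channel is used as a memoryless channel.

For the second, fix an admissible input of $n$ uses and form, respectively,
\begin{equation}\label{worst}
\min_\omega I(X:B),\qquad
\min_\omega I(X:B)-\max_\omega I(X:E),\qquad
\min_\omega\,[S(B)-S(E)],
\end{equation}
evaluated on the output of $\Phi^{(n)}_\omega$. Let $f_n^-$ be the supremum over
inputs. The {\it lower capacity} is
\begin{equation}\label{lower}
\cC^-(\Phi):=\lim_{n\to\infty}\frac{f_n^-}n.
\end{equation}
The existence of both limits is proved in the Appendixes.

\subsection{The strong converse threshold}

\head{Theorem 1} {\it Let $\Phi$ be any finite-memory channel, $\omega$ any
initial memory state, and $\cC\in\{C,C_p,Q\}$. Put}
\begin{equation}\label{star}
\cC^*(\omega):=\max_{\gamma\ \text{a path from}\ \omega}\cC^+(\Phi^\gamma).
\end{equation}
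\begin{itemize}
\item[(a)] {\it If $r>\cC^*(\omega)$, there is $\zeta>0$ such that
$F_n(r)\le2^{-\zeta n}$ for all large $n$.}
\item[(b)] {\it If $r<\cC^*(\omega)$, then $n^{-1}\log F_n(r)\to0$.}
\item[(c)] {\it One has $\cC^*(\omega)\le\cC^+(\Phi)$, with equality if $\Phi$ is
irreducible.}
\end{itemize}

Parts (a) and (b) show in particular that $\cC^*(\omega)$ does not depend on the
choices made in Sec.~\ref{sec:paths}. The theorem also covers the other settings
of Kretschmann and Werner (2005). By Eqs.~(\ref{dom}) and (\ref{mono}), giving
Bob the final memory multiplies $F_n$ by at most $D^2$. Letting Alice supply the
initial memory gains at most the same factor over $\omega=\openone/D$.

The proof has three steps. First, a long segment of outputs is subjected to a
test that true outputs almost always pass. Any state that passes on most segments
is shown to carry at most about $\cC^+$ units of information per use
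(Appendix~\ref{app:cut}). This is where the memory links are cut. Second, a code
whose fidelity is not exponentially small is turned into such a state, with
information close to the rate of the code (Appendix~\ref{app:sc}). Third, the
line is compared in the CP order with the channels $\Phi^\gamma$, from above and
from below (Appendix~\ref{app:paths}).

\subsection{Coding theorem for an unknown initial memory}

\head{Theorem 2} {\it For every finite-memory channel and every $\omega$ of full
rank, the capacity of the line is $\cC^-(\Phi)=\sup_nf_n^-/n$. At every smaller
rate there is a single sequence of codes whose fidelity tends to one uniformly
over all initial memory states.}

\medskip
Thus $\cC^-$ is also the capacity when Eve chooses the initial state after
learning the code. No mixing assumption is needed (Appendix~\ref{app:cod}).

\subsection{Forgetful channels}

\head{Theorem 3} {\it If $\Phi$ is forgetful, then for every $\omega$}
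\begin{equation}
\cC^-(\Phi)=\lim_{n\to\infty}\frac{f(\Phi^{(n)}_\omega)}n
=\cC^*(\omega)=\cC^+(\Phi).
\end{equation}
{\it For each of the three tasks, $F_n(r)$ therefore tends to one below this rate
and decays exponentially above it.}

\medskip
That this rate is the capacity is the theorem of Kretschmann and Werner (2005).
The strong converse is the new part. For $D=1$ it reduces to the memoryless
theorems quoted in the Introduction.

\section{Solvable models}\label{sec:ex}

\subsection{Markovian channels}

Given channels $\Phi_{[i]}:A\to B$ and transition probabilities $p_{i'|i}$, let
\[
\Phi(\rho)=\sum_{i,i'}p_{i'|i}\,\Phi_{[i]}\big(\bra i\rho\ket i\big)
\otimes\ket{i'}\bra{i'}.
\]
If the chain converges to the same distribution from every starting point,
Eq.~(\ref{forget}) holds with $\Theta$ preparing that distribution. Theorem~3
then gives exponential strong converses at $C$, $C_p$ and $Q$ for arbitrarily
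entangled codes. This includes the correlated Pauli channel of Macchiavello and
Palma (2002) for every correlation parameter $\mu<1$.

\subsection{Long-term memory channels}

For $p_{i'|i}=\delta_{ii'}$ the line is the mixture
$\sum_ip_i\Phi_{[i]}^{\otimes n}$, with $p_i=\bra i\omega\ket i$. The algebra
$\cA$ consists of the diagonal matrices and $\cJ=0$. The paths are the single
sectors $i$ with $p_i>0$. Theorem~1(c), applied to each memoryless branch,
identifies $\cC^+(\Phi^\gamma)$ with $\cC(\Phi_{[i]})$. Hence
$\cC^*(\omega)=\max_{i:\,p_i>0}\cC(\Phi_{[i]})$, as expected.

Now take the two channels of Smith and Yard (2008), which have
$Q(\Phi_{[1]})=Q(\Phi_{[2]})=0$ and
$q_0:=\frac12Q(\Phi_{[1]}\otimes\Phi_{[2]})>0$. Then $Q^*(\omega)=0$. On the
other hand $Q^+(\Phi)\ge q_0$, since the sender of the block channel can select
each branch in half of the blocks. The inequality in Theorem~1(c) can therefore
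be strict.

\subsection{An unreliable switch}

Keep the same two channels and add a third memory value, in which the data are
completely depolarized. Add also a control qubit to the input, which the channel
measures and discards. If the memory is $1$ and the control reads $1$, the memory
moves to $2$ with probability $p$ and to $3$ otherwise. No other transition
occurs.

Starting from memory $1$, Alice can operate the switch after $n/2$ uses. Every
rate $r<q_0$ is then reached with $F_n(r)\ge p-o(1)$.

To bound the coherent information $-S(R|B)$, use its convexity and condition on
the history of the memory and the controls. Histories that do not use both
$\Phi_{[1]}$ and $\Phi_{[2]}$ contribute at most zero. The others have total
probability at most $p$. Thus $f(\Phi^{(n)}_\omega)\le np\log\dim B$ for every
$\omega$. For small $p$ this is below $nq_0$. The entropic bound is therefore not
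a strong converse bound in general, even when maximized over the initial state.

\section{Summary and Outlook}\label{sec:so}

Every finite-memory channel has two characteristic rates for each task. Below
$\cC^-$ communication is reliable whatever the initial memory. Above
$\cC^*(\omega)$ it fails exponentially. Neither rate can be improved, and for
forgetful channels they coincide.

Some questions remain. Between the two rates we have not determined whether
$F_n$ tends to zero, nor have we found the capacity of a non-forgetful channel
for a known singular $\omega$. The exponent produced by the proof is positive but
very small. The formulas are regularized and give no algorithm; the capacity for
a known initial state is uncomputable already for classical finite-state channels
(Elkouss and P\'erez-Garc\'ia, 2018). Continuous variable channels are not
covered.

\appendix

\section{Entropic tools}\label{app:tools}

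We use two published inequalities. If two states on $GZ$ have trace distance at
most $\epsilon$, then (Winter, 2016)
\begin{equation}\label{afw}
|S(G|Z)_\rho-S(G|Z)_\sigma|\le2\epsilon\log\dim G+2.
\end{equation}
For every state $\rho_{MGZ}$ there is a channel $\mathcal R:Z\to ZM$ such that
(Fawzi and Renner, 2015)
\begin{equation}\label{fr}
\text{the fidelity of }\mathcal R(\rho_{GZ})\text{ with }\rho_{MGZ}
\text{ is at least }2^{-I(M:G|Z)}.
\end{equation}

Apart from $S(X)$, each $f$ in Eq.~(\ref{f}) is a signed sum of at most two
entropies involving $B$ and at most two involving $E$. By subadditivity and the
Araki--Lieb inequality, transferring a subsystem $G$ among $B$, $E$ and $A'$
changes $f$ by at most $4\log\dim G$. Isometries on $A'$ leave $f$ unchanged.
Both operations preserve admissibility.

\head{Lemma 1} {\it Let $U$ be a dilation of a channel $\cN$, with output space
$Y_0=B_0E_0$ of dimension $d_0$, and let $\Pi=UU^\dagger$. If an admissible state
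$\Xi$ on $RY_0^k$ satisfies $\sum_i\langle\openone-\Pi_i\rangle\le\eta k$, then}
\begin{equation}\label{repair}
f(\Xi)\le k\big[\cC(\cN)+4\sqrt{2\eta}\,\log d_0+8\big].
\end{equation}

\head{Proof} We use the telescoping method of Leung and Smith (2009). Fix a unit
vector $v_0$ in the range of $\Pi$. Define two isometries from $Y_0$ to
$Y_0\otimes(Y_0\oplus\mathbb C\ket\emptyset)$ by
\[
U_0v=v\otimes\ket\emptyset,\qquad
U_1v=\Pi v\otimes\ket\emptyset+v_0\otimes(\openone-\Pi)v,
\]
and assign the second factor to $A'$. Then $f(U_0^{\otimes k}\Xi)=f(\Xi)$. The
state $U_1^{\otimes k}\Xi$ is an output of $U^{\otimes k}$, so its $f$ is at most
$k\,\cC(\cN)$ by Eq.~(\ref{memless}).

Replace $U_0$ by $U_1$ one site at a time. Since $U_0^\dagger U_1=\Pi$, the two
states at step $i$ have overlap $1-\eta_i:=\langle\Pi_i\rangle$, and hence trace
distance at most $\sqrt{2\eta_i}$. Their marginals away from site $i$ agree. The
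change of each entropy is therefore a change of a conditional entropy of $B_0$ or
$E_0$. By Eq.~(\ref{afw}), $f$ changes by at most $4\sqrt{2\eta_i}\log d_0+8$.
Summing over $i$ and using concavity of the square root gives
Eq.~(\ref{repair}). $\square$

\section{Cutting the memory links}\label{app:cut}

Until the limit in Eq.~(\ref{upper}) is shown to exist, $\cC^+$ denotes the lower
limit. Write $\Pi^{(\ell)}=V_\ell V_\ell^\dagger$, a projector on $Y^\ell M$.

\head{Lemma 2} {\it For every $\theta\in(0,1)$ there are a length $L\ge1/\theta$
and a projector $P$ on $Y^L$ with the following properties.}
\begin{itemize}
\item[(i)] $\|(\openone-P)V_L\|^2\le\theta$.
\item[(ii)] {\it Let $\Xi$ be any admissible state on $R(Y^L)^m$, and let
$N=\sum_{i=1}^m(\openone-P_i)$. If $\langle N\rangle_\Xi\le4\theta m$, then}
\begin{equation}\label{robust}
f(\Xi)\le mL\big[\cC^++35\sqrt\theta\,\log(dD)\big].
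\end{equation}
\end{itemize}
The proof takes the next three subsections.

\subsection{Choice of scales and of the test}

Let $J=\lceil2D^3/\theta^2\rceil$. Choose lengths $\ell_1,\dots,\ell_J$
successively so that, with $s_j=\ell_1+\dots+\ell_j$ and $s_0=0$,
\begin{equation}\label{scales}
\ell_j\ge1/\theta,\qquad s_{j-1}\le\theta\ell_j,\qquad
\cC(\cN_{\ell_j})\le\ell_j(\cC^++\theta).
\end{equation}
Let $L_0\ge s_J/\theta$ be a common multiple of the $s_j$, and put $L=s_J+L_0$.

Set $\Gamma=\Tr_M\Pi^{(L)}$, and let $P$ project onto the eigenspaces of $\Gamma$
with eigenvalue at least $\theta/D$. Equation~(\ref{dom}) gives
$\Pi^{(L)}\le D\,\Gamma\otimes\openone$. Therefore
$\|(\openone-P)\Pi^{(L)}(\openone-P)\|\le\theta$, which is (i).

We next show that states passing the test are dominated by true outputs. For a
unit vector $v$ in the range of $P$ and an orthonormal basis $\ket\mu$ of $M$,
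put $\varphi_\mu=V_L^\dagger(\Gamma^{-1}v\otimes\ket\mu)$, with the inverse taken
on the support. Then
\[
\sum_\mu\bra\mu V_L\varphi_\mu=v,\qquad
\sum_\mu\|\varphi_\mu\|^2=\bra v\Gamma^{-1}\ket v\le D/\theta.
\]
By the Cauchy--Schwarz inequality,
$\ket v\bra v\le D\,\Tr_M[V_L\sum_\mu\ket{\varphi_\mu}\bra{\varphi_\mu}V_L^\dagger]$.
Taking mixtures, for every state $\tau$ on $Y^L$ there is a state $\sigma$ on
$MA^L$ with
\begin{equation}\label{true}
P\tau P\le\frac{D^2}\theta\,\hat\sigma,\qquad
\hat\sigma:=\Tr_M[V_L\sigma V_L^\dagger].
\end{equation}

\subsection{Recovering the memory from a short gap}\label{app:gap}

Fix a state $\sigma$ on $MA^L$ and purify it with a system $Z$. After $t$ uses
the global state is a pure state $\phi_t$ on $ZY_{\le t}MA_{>t}$. For
$s_J<t\le L$ and $1\le j\le J$, split the {\it window} of times $(t-s_j,t]$ into
a {\it block} $(t-s_j,t-s_{j-1}]$ of length $\ell_j$ and a {\it gap}
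$(t-s_{j-1},t]$. Let $G_{t,j}$ denote the outputs in the block, and put
\[
Z_{t,j}=ZY_{\le t-s_j}A_{>t},\qquad
c_{t,j}=I(M:G_{t,j}|Z_{t,j})_{\phi_t}.
\]

We select a scale by pigeonholing, a device used for instance by Brand\~ao and
Horodecki (2015). The chain rule gives, for every $t$,
\[
\sum_{j=1}^Jc_{t,j}=I(M:Y_{(t-s_J,t]}|Z_{t,J})\le2\log D.
\]
So for some $j$ the mean of $c_{t,j}$ over $t$ is at most $2\log D/J$. Fix this
$j$ and write $\ell=\ell_j$. The times $t$ fall into $s_j$ arithmetic
progressions of step $s_j$, each with $q=L_0/s_j$ terms. Fix a progression on
which the mean obeys the same bound. Its $q$ windows are disjoint. The number of
sites outside their blocks is
\begin{equation}\label{waste}
s_J+qs_{j-1}\le2\theta L.
\end{equation}

Take $t$ in this progression, and let $u=t-s_{j-1}$ be the end of its block.
Rename the memory in $\phi_u$ as $\hat M$. The vector $\phi_u$ is fixed by
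$\Pi^{(\ell)}$ acting on $G_{t,j}\hat M$. Its marginal on $G_{t,j}Z_{t,j}$ equals
that of $\phi_t$, because the uses in the gap do not touch these systems.

Apply to $\phi_u$ a dilation of the channel $Z_{t,j}\to Z_{t,j}M$ that
Eq.~(\ref{fr}) provides for $\phi_t$. The resulting vector $\chi$ is still fixed
by $\Pi^{(\ell)}$, since neither the block nor $\hat M$ was acted on. The
marginals of $\chi$ and $\phi_t$ on $MG_{t,j}Z_{t,j}$ have fidelity at least
$2^{-c_{t,j}}$. In $\phi_t$, the system purifying this marginal is exactly the
gap. By Uhlmann's theorem there is an isometry $W_t$ from the gap to $\hat M$ and
an auxiliary system such that $|\bra\chi W_t\ket{\phi_t}|^2\ge2^{-c_{t,j}}$.
Hence
\[
\|\Pi^{(\ell)}W_t\phi_t\|^2\ge2^{-c_{t,j}}\ge1-c_{t,j}.
\]
Later uses do not change the state of the window. Averaging over the progression,
we obtain an operator $0\le h\le\openone$ on $Y^L$ with
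\begin{equation}\label{h}
h:=\frac1q\sum_t\big(\openone-W_t^\dagger\Pi^{(\ell)}W_t\big),\qquad
\Tr[h\hat\sigma]\le\frac{2\log D}J.
\end{equation}

\subsection{Reduction to a memoryless channel}

Let $\Xi$ be as in (ii), and let $\tau$ be the average of its $m$ marginals on
$Y^L$. Then $\Tr[(\openone-P)\tau]\le4\theta$. Choose $\sigma$ by
Eq.~(\ref{true}), and construct $\ell$, the $W_t$ and $h$ from $\sigma$ as in
Sec.~\ref{app:gap}. Since
$\tau\le2P\tau P+2(\openone-P)\tau(\openone-P)$,
\begin{equation}\label{defect}
\Tr[h\tau]\le\frac{2D^2}\theta\,\frac{2\log D}J+8\theta\le10\theta.
\end{equation}

Now perform the same three operations on each of the $m$ segments.
\begin{enumerate}
\item Transfer all sites outside the blocks to $A'$. By Eq.~(\ref{waste}) this
changes $f$ by at most $8\theta mL\log d$ in total.
\item Apply the isometries $W_t$. They now act within $A'$ and do not change $f$.
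\item Transfer each $\hat M$ to Eve. This changes $f$ by at most $4mq\log D$.
\end{enumerate}
The result is an admissible state on $R$ and $mq$ copies of $Y^\ell\hat M$. This
is the output space of the dilation $V_\ell$ of $\cN_\ell$. The mean value of
$\openone-\Pi^{(\ell)}$ over these copies is $\Tr[h\tau]$. Lemma~1 and
Eq.~(\ref{defect}) therefore give
\[
f(\Xi)\le mq\big[\cC(\cN_\ell)+4\sqrt{20\theta}\,\log(d^\ell D)+8+4\log D\big]
+8\theta mL\log d.
\]
Using $q\ell\le L$, $q\le\theta L$, $\log(dD)\ge1$ and Eq.~(\ref{scales}), we
arrive at Eq.~(\ref{robust}). $\square$

\section{Strong converse for products of block channels}\label{app:sc}

\head{Lemma 3} {\it The limit (\ref{upper}) exists. For every $k_0$ and every
$r>\cC^+$ there is $\zeta>0$ such that, for all large $n$,}
\[
F(\cN_{n_1}\otimes\cdots\otimes\cN_{n_k},\,nr)\le2^{-\zeta n}
\]
{\it whenever $k\le k_0$ and $n_1+\dots+n_k=n$.}

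\medskip
The idea of acting on $T^\dagger T\Psi$ with an operator that is a small
combination of products across $B:E$ is due to Beigi and Tomamichel (2026), as is
the estimate of marginals used below. Their operator is a polynomial
approximation of the projector onto the range of the dilation. Lemma~2 lets us
use a product operator instead. In the memoryless classical case, Schmitt (2026)
also exploits the fact that the range need only be tested on average.

\subsection{Counting failed segments}

Fix $\theta$, and take $L$ and $P$ from Lemma~2. Divide each of the $k$ lines
into segments of length $L$, leaving fewer than $L$ uses over. The total number
$m$ of segments satisfies $n/L-k\le m\le n/L$. Transferring the leftover outputs
and the final memories to $A'$ changes $f$ by at most $4k\log(d^LD)$. So every
admissible state $\Xi$ on the full output space with
$\langle N\rangle_\Xi\le4\theta m$ obeys
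\begin{equation}\label{robust2}
f(\Xi)\le n\big[\cC^++35\sqrt\theta\log(dD)\big]+4k\log(d^LD).
\end{equation}

Let $\Psi$ be a true output. Each $\openone-P_i$ commutes with all later uses, so
it can be applied directly after the isometry $V_L$ of its own segment. By
Lemma~2(i) and submultiplicativity of the operator norm,
\begin{equation}\label{sets}
\Big\langle\prod_{i\in I}(\openone-P_i)\Big\rangle_\Psi\le\theta^{|I|}
\end{equation}
for every set $I$ of segments. In particular
$\langle N\rangle_\Psi\le\theta m$.

Apply Eq.~(\ref{robust2}) to the outputs of $\cN_{n'}^{\otimes k}$ and divide by
$kn'$. Letting $k\to\infty$, then $n'\to\infty$, then $\theta\to0$ gives
$\limsup_{n'}\cC(\cN_{n'})/n'\le\cC^+$. Hence the limit (\ref{upper}) exists.

Put $\lambda=d^{-2L}\le1/4$. Expanding
$e^{\lambda N}=\prod_i[\openone+(e^\lambda-1)(\openone-P_i)]$ and using
Eq.~(\ref{sets}), we get
\begin{equation}\label{moment}
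\langle e^{\lambda N}\rangle_\Psi\le[1+(e^\lambda-1)\theta]^m
\le e^{2\lambda\theta m}.
\end{equation}

\subsection{Filtering a code}

Suppose that a code with $\log K\ge nr$ has
$F=\|T\Psi\|^2\ge e^{-\lambda\theta m}$. Define
\[
\Omega=T^\dagger T\Psi,\qquad z=\|e^{-\lambda N/2}\Omega\|^2,\qquad
\Xi=z^{-1/2}e^{-\lambda N/2}\Omega.
\]
Then $\|\Omega\|\le1$ and $\langle\Psi|\Omega\rangle=F$. By the Cauchy--Schwarz
inequality, $F^2\le z\langle e^{\lambda N}\rangle_\Psi$, so
$z\ge e^{-4\lambda\theta m}$. Jensen's inequality gives
\[
e^{\lambda\langle N\rangle_\Xi}\le\langle e^{\lambda N}\rangle_\Xi
=\|\Omega\|^2/z\le e^{4\lambda\theta m}.
\]
The state $\Xi$ is admissible, so it satisfies Eq.~(\ref{robust2}).

We now bound $f(\Xi)$ from below. Subscripts denote marginals, and $\sigma$
denotes a positive operator of trace at most one, which may differ between
formulas. We claim that
\begin{equation}\label{marg}
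\begin{aligned}
Q:&\quad\Omega_{A'E}\le K^{-1}\openone_{A'}\otimes\sigma_E, &\qquad
C:&\quad\Omega_X\le K^{-1}\openone_X,\\
C_p:&\quad\Omega_{XE}\le K^{-1}\openone_X\otimes\sigma_E, &\qquad
C,\,C_p:&\quad\Omega_{XX'A'E}\le\openone_X\otimes\sigma_{X'A'E}.
\end{aligned}
\end{equation}
All four rest on the fact that a contraction acting on a traced-out system can
only decrease a marginal. Put $\xi=T\Psi$. For $Q$ one has
$\Omega=W^\dagger(\beta\otimes\xi)$, which gives the first bound. In the other
two cases
\[
\Omega=K^{-1/2}\sum_x\ket{xx}\otimes\Lambda_x^{1/2}w_x,\qquad\|w_x\|\le1,
\]
with $w_x=\Lambda_x^{1/2}\psi_x$ for $C$ and $w_x=U_x^\dagger\xi$ for $C_p$. This
gives the second and third bounds. Moreover, $\Omega$ is the image of
$K^{-1/2}\sum_x\ket{xx}\ket x_{\hat X}\otimes w_x$ under the contraction
$\sum_x\bra x_{\hat X}\otimes\Lambda_x^{1/2}$ from $\hat XB$ to $B$. Hence
$\Omega_{XX'A'E}\le K^{-1}\sum_x\ket{xx}\bra{xx}\otimes(w_x)_{A'E}$, which gives
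the fourth.

These bounds survive the filter
\[
e^{-\lambda N/2}=\bigotimes_{i=1}^m
\big[e^{-\lambda/2}\openone+(1-e^{-\lambda/2})P_i\big].
\]
Expanding in the matrix units of $B^L$ writes $P$ as a sum of at most $d^{2L}$
products of a contraction on $B^L$ and a contraction on $E^L$. Therefore
$e^{-\lambda N/2}=\sum_sc_s\,O_s\otimes O'_s$, with contractions $O_s$ on $B$ and
$O'_s$ on $E$, with $c_s\ge0$, and with
$c:=\sum_sc_s\le(1+\lambda d^{2L}/2)^m\le2^m$. By Cauchy--Schwarz,
\[
\ket\Xi\bra\Xi\le\frac cz\sum_sc_s\,
(O_s\otimes O'_s)\ket\Omega\bra\Omega(O_s\otimes O'_s)^\dagger.
\]
On taking marginals the $O_s$ can be dropped, and the $O'_s$ only modify
$\sigma$. So $\Xi$ satisfies the bounds (\ref{marg}) with an extra factor
$c^2/z\le4^me^m\le2^{4m}$.

If a state obeys $\rho_{GZ}\le t\,\openone_G\otimes\sigma_Z$, then
$S(G|Z)\ge-\log t$. Consequently $S(A'|E)$, $S(X)$ or $S(X|E)$, according to the
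task, is at least $\log K-4m$. For $C$ and $C_p$ we also get
$S(X|B)=-S(X|X'A'E)\le4m$. The three functionals equal $S(A'|E)$, $S(X)-S(X|B)$
and $S(X|E)-S(X|B)$. In every case
\[
f(\Xi)\ge\log K-8m\ge n(r-8\theta).
\]
Choose $\theta$ so small that $r-8\theta>\cC^++35\sqrt\theta\log(dD)$. For large
$n$ this contradicts Eq.~(\ref{robust2}). Thus every code with $\log K\ge nr$ has
$F<e^{-\lambda\theta(n/L-k_0)}$. $\square$

\section{Derivation of the strong converse threshold}\label{app:paths}

Let $V^\alpha_u$ be the $u$-fold concatenation of $V^\alpha$, with $V^\alpha_0$
the identity on $H_\alpha$. Define CP maps from $A^u$ to $B^u$ by
\begin{equation}\label{K}
\cK^\alpha_u(\rho)=\sum_{q,p}\Tr_{E^u}
\big[\bra qV^\alpha_u\ket p\,\rho\,(\bra qV^\alpha_u\ket p)^\dagger\big].
\end{equation}
Let $\Delta:A\to B$ be the completely depolarizing channel.

\subsection{Proof of Theorem 1(a)}

By Eq.~(\ref{units}) we can split
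\[
V_{ya}=\sum_{\alpha,q,p}\bra q\pi_\alpha(V_{ya})\ket p\,e^\alpha_{qp}+j_{ya},
\qquad j_{ya}\in\cJ.
\]
Insert this in each of the $n$ uses. Terms with $D$ or more factors from $\cJ$
vanish. A run of $u\ge0$ uses containing no such factor contributes
$\sum_{\alpha,q,p}\bra qV^\alpha_u\ket p\otimes e^\alpha_{qp}$.

Let $v$ be a unit vector in the support of $\omega$, and $\ket\mu$ a basis vector
of the final memory. It follows that $\bra\mu V_n\ket v$ is a linear combination
of $O(n^{D-1})$ operators. Each is a tensor product of $k\le D$ factors
$\bra{q_i}V^{\alpha_i}_{u_i}\ket{p_i}$, separated by $k-1$ single-use factors
$\ket y\bra a$. Its coefficient has the form
$\bra\mu e^{\alpha_k}_{q_kp_k}j\cdots j\,e^{\alpha_1}_{q_1p_1}\ket v$, where each
$j$ is one of the $j_{ya}$. This coefficient is bounded independently of $n$, and
it vanishes unless $\gamma=(\alpha_1,\dots,\alpha_k)$ is a path from $\omega$.

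Apply Cauchy--Schwarz, trace out $E^n$, and sum over $\mu$ and an eigenbasis of
$\omega$. Each factor $\ket y\bra a$ gives a map bounded by $(\dim B)\Delta$.
Hence $\Phi^{(n)}_\omega$ is bounded in the CP order by a sum, of total weight
polynomial in $n$, of maps
\[
\cK^{\alpha_1}_{u_1}\otimes\Delta\otimes\cK^{\alpha_2}_{u_2}\otimes\cdots
\otimes\Delta\otimes\cK^{\alpha_k}_{u_k}
\]
with $\gamma$ a path from $\omega$. For $\alpha$ in $\gamma$, keeping only the
successful branch of $\Phi^\gamma$ shows that
\[
\cK^\alpha_u\le D\,\cN^\gamma_u\big(\openone_{H_\alpha}/\dim H_\alpha
\otimes\,\cdot\,\big).
\]
Also, $\Delta$ is obtained from $\cN^\gamma_1$ by pre- and post-processing. By
Eq.~(\ref{mono}),
\[
F_n(r)\le\mathrm{poly}(n)\,\max
F\big(\cN^\gamma_{n_1}\otimes\cdots\otimes\cN^\gamma_{n_{k'}},\,nr\big).
\]
The maximum is over the finitely many paths from $\omega$, and over
$n_1+\dots+n_{k'}=n$ with $k'\le2D$. Lemma~3, applied to each $\Phi^\gamma$,
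proves (a).

\subsection{Proof of Theorem 1(b) and (c)}

Among the paths attaining the maximum in Eq.~(\ref{star}), let
$\gamma=(\alpha_1,\dots,\alpha_k)$ be a longest one. Since $\Phi^\gamma$ depends
only on the set of sectors in $\gamma$, no longer sequence with the same set of
sectors is a path from $\omega$.

Write $\varepsilon_i=e^{\alpha_i}_{11}$. We have
$e^\alpha=\sum_pe^\alpha_{p1}e^\alpha_{11}e^\alpha_{1p}$, and $\cJ$ is an ideal.
So Eq.~(\ref{path}) yields $j_i\in\cJ$, $a_0\in\cA$ and a vector $v$ in the
support of $\omega$ with
\begin{equation}\label{w}
w:=\varepsilon_kj_{k-1}\varepsilon_{k-1}\cdots j_1\varepsilon_1a_0v\neq0.
\end{equation}

\head{Decoupling the blocks} Consider $m$ blocks with lengths
$0\le u_1,\dots,u_m\le\ell$ and sectors $\beta_1,\dots,\beta_m$ taken from
$\gamma$. Assign each block to a position $i$ of $\gamma$ that carries its
sector. For a block of length $u$ at position $i$, Eq.~(\ref{units}) gives
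\begin{equation}\label{sand}
e^{\alpha_i}_{1q}\,V_u\,e^{\alpha_i}_{p1}
=\bra qV^{\alpha_i}_u\ket p\otimes\varepsilon_i
+(\text{terms with memory part in }\varepsilon_i\cJ\varepsilon_i).
\end{equation}
In Eq.~(\ref{w}), insert next to each $\varepsilon_i$ the operators (\ref{sand})
of all blocks assigned to position $i$. Any contribution of the last term of
Eq.~(\ref{sand}) corresponds to a longer sequence with the same sectors, so it
vanishes. What remains is $w$ tensored with the operators
$\bra qV^{\beta_b}_{u_b}\ket p$. Form the associated CP map, sum over the indices
$q,p$ of every block, and trace out the environments and the final memory. The
result is $\|w\|^2\bigotimes_b\cK^{\beta_b}_{u_b}$.

This map has thus been realized by starting the memory in $v$, running the true
channel on the $m$ blocks, and applying CP maps to the memory before, between and
after them. These $m+1$ {\it link maps} have Kraus operators in $\cA$. They come
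from a finite list that does not depend on $m$, $\ell$ or the blocks.

\head{Realizing the links} Let
$\mathcal T(\sigma)=\Tr_B\Phi(\sigma\otimes\openone/\dim A)$ describe an idle
use. Its Kraus operators are proportional to the $V_{ya}$. The spans of the words
of length at most $g$ in the $V_{ya}$ grow strictly until they equal $\cA$, so
words of length below $D^2$ span $\cA$. The Choi operator of a CP map is
supported exactly on the span of its vectorized Kraus operators. Hence there is a
constant $c_0$ such that every link map is bounded by
$c_0\sum_{g=0}^{D^2-1}\mathcal T^g$. We may also assume
$\ket v\bra v\le c_0\,\omega$.

Suppose $n\ge m\ell+(m+1)D^2$. Then $\bigotimes_b\cK^{\beta_b}_{u_b}$ is bounded
by $c_0^{m+2}\|w\|^{-2}$ times a sum of $D^{2(m+1)}$ channels. Each of these is
obtained from $\Phi^{(n)}_\omega$ by pre- and post-processing: Alice reorders her
inputs and fills all other uses with maximally mixed states, and Bob discards the
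corresponding outputs and restores the order.

\head{Comparison with $\Phi^\gamma$} Decompose $\cN^\gamma_\ell$ according to the
measured sector $\alpha$ and the number $u$ of successful uses. Bound the effect
of a failure by the identity, and apply Eq.~(\ref{dom}) to the memory input. This
gives
\[
\cN^\gamma_\ell\le D\sum_{\alpha}\sum_{u=0}^\ell
\big(\cK^\alpha_u\otimes\Delta^{\otimes(\ell-u)}\big)\circ\Tr_{\rm memory},
\]
where $\alpha$ runs over the distinct sectors in $\gamma$. Take the $m$th tensor
power, insert the previous bound, and use Eq.~(\ref{mono}). For a constant $c_1$
independent of $\ell$, $m$ and $n$ we obtain
\begin{equation}\label{sim}
F\big((\cN^\gamma_\ell)^{\otimes m},nr\big)\le[c_1(\ell+1)]^{m+1}F_n(r).
\end{equation}

Let $r<\cC^+(\Phi^\gamma)$. For all large $\ell$ one has
$r(\ell+D^2)<\cC(\cN^\gamma_\ell)$. Take
$m=\lfloor(n-D^2)/(\ell+D^2)\rfloor$. By the memoryless coding theorems, the left
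side of Eq.~(\ref{sim}) tends to one as $n\to\infty$. Therefore
\[
\liminf_{n\to\infty}\frac1n\log F_n(r)\ge-\frac{\log[c_1(\ell+1)]}{\ell+D^2}.
\]
Letting $\ell\to\infty$ proves (b).

For (c), note that $\Phi^{(n)}_\omega$ is a pre-processing of $\cN_n$. Lemma~3
then gives exponential decay above $\cC^+(\Phi)$, and (b) forces
$\cC^*(\omega)\le\cC^+(\Phi)$. If $\Phi$ is irreducible, there is one sector,
with $V^\alpha=V$. Then $\cN_\ell$ is a restriction of $\cN^\gamma_\ell$, which
gives the reverse inequality. $\square$

\section{Derivation of the coding theorems}\label{app:cod}

\subsection{Proof of Theorem 2}

Let $\omega$ have smallest eigenvalue $\nu>0$. Every state satisfies
$\omega'\le\omega/\nu$. For fixed input and $T$, the error $1-\|T\Psi\|^2$ is a
positive linear functional of the initial memory state. So a code with fidelity
$1-\epsilon$ for $\omega$ has fidelity at least $1-\epsilon/\nu$ for every
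$\omega'$. This proves the uniformity claim.

\head{Converse part} For such a code and every $\omega'$, the decoded state is
within trace distance $\delta=\sqrt{\epsilon/\nu}$ of an ideal one. Put
$t=2\delta\log K+2$. Data processing and Eq.~(\ref{afw}) give $S(X|B)\le t$ for
$C$ and $C_p$, $S(X|E)\ge\log K-t$ for $C_p$, and $-S(A'|B)\ge\log K-t$ for $Q$.
These bounds hold for all $\omega'$, so $f_n^-\ge(1-4\delta)\log K-4$. The
capacity is therefore at most $\liminf_nf_n^-/n$.

\head{Direct part} We quote two results on the smooth min-entropy
$H^{\epsilon'}_{\min}$.

The first is one-shot achievability. For every $\epsilon>0$ there are
$\epsilon'>0$ and $c$, depending only on $\epsilon$, with the following property.
For any channel and any admissible output state, there is a code with
$F\ge1-\epsilon$ for which $\log K+c$ is at least, for $C$, $C_p$ and $Q$
respectively,
\begin{equation}\label{oneshot}
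H^{\epsilon'}_{\min}(X)+H^{\epsilon'}_{\min}(X|X'A'E),\qquad
H^{\epsilon'}_{\min}(X|E)+H^{\epsilon'}_{\min}(X|X'A'E),\qquad
H^{\epsilon'}_{\min}(R|E).
\end{equation}
The first two bounds are due to Renes and Renner (2011), rewritten with the
duality $H^{\epsilon'}_{\max}(X|B)=-H^{\epsilon'}_{\min}(X|X'A'E)$ (Tomamichel,
Colbeck, and Renner, 2010). For the third see Buscemi and Datta (2010) and Morgan
and Winter (2014, Proposition~20).

The second is generalized entropy accumulation (Metger {\it et al.}, 2024), in
the case with no hidden internal register. For channels
$\mathcal M_i:G_{i-1}\to Z_iG_i$ applied in sequence to any state,
\begin{equation}\label{geat}
H^{\epsilon'}_{\min}(Z_1\cdots Z_m|G_m)\ge
\sum_{i=1}^m\inf_\rho S(Z_i|G_i\tilde G)_{\mathcal M_i(\rho)}-O(\sqrt m).
\end{equation}
Here $\rho$ ranges over states of $G_{i-1}$ and a copy $\tilde G$ of it. The
implied constant depends only on $\epsilon'$ and $\dim Z_i$.

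Fix an admissible input for $\ell$ uses, and send $m$ independent copies of it
through the line. Let $(Z,Z')$ be one of the pairs $(X,X'A')$, $(X,\emptyset)$ or
$(R,\emptyset)$. Let $G_i$ consist of the purification of $\omega$, the current
memory, and the environments and systems $Z'$ of the first $i$ blocks. The channel
$\mathcal M_i$ prepares the $i$th input, applies $V_\ell$, and discards
everything outside $Z_iG_i$.

Purifying $\rho$ can only lower the conditional entropy in Eq.~(\ref{geat}). All
input systems other than the memory then form a purification of its marginal
$\omega'$. So each infimum is at least $\min_{\omega'}S(Z|Z'E)$, evaluated on the
output of $\Phi^{(\ell)}_{\omega'}$. With trivial $G_i$, Eq.~(\ref{geat}) also
gives $H^{\epsilon'}_{\min}(X^m)\ge mS(X)-O(\sqrt m)$.

Insert these bounds in Eq.~(\ref{oneshot}), and use $S(X|X'A'E)=-S(X|B)$ and
$S(R|E)=S(B)-S(E)$. We obtain codes for which $\log K$ is at least $m$ times the
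quantity (\ref{worst}), minus $O(\sqrt m)$. Lengths that are not multiples of
$\ell$ are handled by leaving the last uses idle. The capacity is thus at least
$\sup_\ell f^-_\ell/\ell$. Together with the converse, this proves the theorem
and the existence of the limit (\ref{lower}). $\square$

\subsection{Proof of Theorem 3}

Transferring the purification of $\omega$ to $A'$ shows that
$f_n^-\le f(\Phi^{(n)}_\omega)\le\cC(\cN_n)+4\log D$. Theorems~1 and~2 give
$\cC^-\le\cC^*(\omega)\le\cC^+$. It remains to prove $\cC^-\ge\cC^+$.

Fix $\ell>g$ and an admissible input of $\cN_\ell^{\otimes m}$. For $0\le i\le m$
consider the following process. The first $i$ blocks form a connected line
started in $\omega$, and the other blocks use the memory inputs supplied by
Alice. All unused and final memories are discarded.

Processes $i-1$ and $i$ differ only in the memory fed to block $i$, and in both
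the memory leaving that block is discarded. Their marginals on $R$ and on Bob's
outputs from the other blocks therefore agree. If the first $g$ outputs of block
$i$ are dropped, both states are within $\epsilon_g$ of the state obtained by
using $\Theta\circ\Tr_M$ from Eq.~(\ref{forget}). By Eq.~(\ref{afw}), for every
subsystem $Z$ of $R$ the entropy $S(ZB)$ changes at step $i$ by at most
$2g\log d+4\epsilon_g\ell\log d+2$.

Process $m$ is $\Phi^{(m\ell)}_\omega$. To keep its input pure, let Alice retain
her $m$ memory inputs in $A'$. This alters any entropy by at most $m\log D$. By
purity, $S(E)=S(RB)$ and $S(XE)=S(X'A'B)$. So each of the four entropies $S(B)$,
$S(XB)$, $S(E)$ and $S(XE)$ is controlled, uniformly in $\omega$. Optimizing over
the input gives
\[
f^-_{m\ell}\ge f(\cN_\ell^{\otimes m})
-4m\big[2g\log d+4\epsilon_g\ell\log d+2+\log D\big].
\]
Divide by $m\ell$ and let $m$, $\ell$ and $g$ tend to infinity, in this order.
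The result is $\cC^-\ge\cC^+$. $\square$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}

Adesso, G., L. Lami, and V. Giovannetti, 2026, arXiv:2610.22308.

Arimoto, S., 1973, IEEE Trans. Inf. Theory {\bf 19}, 357.

Beigi, S., and M. Tomamichel, 2026, arXiv:2609.11771.

Bjelakovi\'c, I., H. Boche, and J. N\"otzel, 2009, Commun. Math. Phys. {\bf 292}, 55.

Bowen, G., and S. Mancini, 2004, Phys. Rev. A {\bf 69}, 012306.

Brand\~ao, F. G. S. L., and M. Horodecki, 2015, Commun. Math. Phys. {\bf 333}, 761.

Buscemi, F., and N. Datta, 2010, IEEE Trans. Inf. Theory {\bf 56}, 1447.

Cai, N., A. Winter, and R. W. Yeung, 2004, Probl. Inf. Transm. {\bf 40}, 318.

Caruso, F., V. Giovannetti, C. Lupo, and S. Mancini, 2014, Rev. Mod. Phys. {\bf 86}, 1203; arXiv:1207.5435.

Cheng, H.-C., C. Hirche, and M. Tomamichel, 2026, arXiv:2609.38144.

Cheng, H.-C., and M. Tomamichel, 2026, arXiv:2609.08998.

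Datta, N., and T. Dorlas, 2007, J. Phys. A {\bf 40}, 8147.

Datta, N., and T. Dorlas, 2009, J. Stat. Phys. {\bf 134}, 1173.

Devetak, I., 2005, IEEE Trans. Inf. Theory {\bf 51}, 44.

Dorlas, T., and C. Morgan, 2011, arXiv:1108.4282.

Dorlas, T., and C. Morgan, 2016, arXiv:1602.08362.

Elkouss, D., and D. P\'erez-Garc\'ia, 2018, Nat. Commun. {\bf 9}, 1149.

Fawzi, O., and R. Renner, 2015, Commun. Math. Phys. {\bf 340}, 575.

Gallager, R. G., 1968, {\it Information Theory and Reliable Communication} (Wiley, New York).

Hayashi, M., and H. Nagaoka, 2003, IEEE Trans. Inf. Theory {\bf 49}, 1753.

Holevo, A. S., 1998, IEEE Trans. Inf. Theory {\bf 44}, 269.

Kondra, T. V., R. Brinster, H. Kampermann, D. Bru{\ss}, and N. Wyderka, 2026, arXiv:2608.01308.

Kretschmann, D., and R. F. Werner, 2005, Phys. Rev. A {\bf 72}, 062323.

Leung, D., and G. Smith, 2009, Commun. Math. Phys. {\bf 292}, 201.

Lloyd, S., 1997, Phys. Rev. A {\bf 55}, 1613.

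Macchiavello, C., and G. M. Palma, 2002, Phys. Rev. A {\bf 65}, 050301(R).

Metger, T., O. Fawzi, D. Sutter, and R. Renner, 2024, Commun. Math. Phys. {\bf 405}, 261; arXiv:2203.04989.

Morgan, C., and A. Winter, 2014, IEEE Trans. Inf. Theory {\bf 60}, 317.

P\'erez-Garc\'ia, D., F. Verstraete, M. M. Wolf, and J. I. Cirac, 2007, Quantum Inf. Comput. {\bf 7}, 401.

Pierce, R. S., 1982, {\it Associative Algebras} (Springer, New York).

Renes, J. M., and R. Renner, 2011, IEEE Trans. Inf. Theory {\bf 57}, 7377.

Schmitt, L., 2026, arXiv:2612.24962.

Schumacher, B., and M. D. Westmoreland, 1997, Phys. Rev. A {\bf 56}, 131.

Smith, G., and J. Yard, 2008, Science {\bf 321}, 1812.

Takimoto, A., and T. Ogawa, 2026, arXiv:2612.47504.

Tomamichel, M., R. Colbeck, and R. Renner, 2010, IEEE Trans. Inf. Theory {\bf 56}, 4674.

Wilde, M. M., M. Tomamichel, and M. Berta, 2017, IEEE Trans. Inf. Theory {\bf 63}, 1792.

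Winter, A., 2016, Commun. Math. Phys. {\bf 347}, 291.

Wolfowitz, J., 1957, Illinois J. Math. {\bf 1}, 591.

\endgroup
\end{document}
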